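\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\one}{\mathbf 1}

\title{\bfseries Stretched rainbow maps and a short count of graceful trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}\noindent
Let $\tau(N)$ count the gracefully labeled trees with $N$ edges. Li recently showed that $\log\tau(N)$ is within $152(1+\log(N+1))^4$ of $N\log\frac{2N}\pi-N$. We give a short elementary proof of the stronger estimate
\[
  \Bigl|\log\tau(N)-\Bigl(N\log\frac{2N}\pi-N\Bigr)\Bigr|\le40\bigl(1+\log(N+1)\bigr)^3\qquad(N\ge3).
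\]
Like Li, we compare graceful trees with rainbow maps, which may contain cycles. We lengthen every arc of such a map by the same amount. This frees the shortest lengths, and with them the map can be completed greedily to a slightly larger graceful tree. We then bound the number of rainbow maps above and below by derivatives of the tangent at $\pi/4$. Apart from textbook inequalities, the only result we quote is Euler's partial fraction expansion of the tangent.
\end{abstract}

%======================================================================
\section{Introduction}
\subsection{The problem}
Give the edge $\{i,j\}$ of the complete graph on $\{0,\dots,N\}$ the \emph{length} $|i-j|$. A spanning tree is \emph{graceful} if no two of its edges have the same length, and $\tau(N)$ denotes the number of graceful spanning trees. Knuth \cite[exercise 7.2.2.3--106]{knuth} asked how fast $\tau(N)$ grows. Computations of Anick \cite{anick} pointed to the formula $\log\tau(N)=N\log N-N\log(e/b)+O(\log N)$ with $b$ close to $0.636$.

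Write $\Lambda:=1+\log(N+1)$, all logarithms being natural. Li \cite[Theorem~1.3]{li} identified the constant as $b=2/\pi$ by proving
\begin{equation}\label{eq:li}
  \Bigl|\log\tau(N)-\Bigl(N\log\frac{2N}\pi-N\Bigr)\Bigr|\le152\,\Lambda^4\qquad(N\ge3).
\end{equation}
His is the only earlier proof that we know. The purpose of this note is to give a simpler one, which also saves a logarithm in the error.

\subsection{Results}
A \emph{rainbow map} of order $n\ge2$ is a function $f:\{1,\dots,n-1\}\to\{0,\dots,n\}$ for which the lengths $|f(k)-k|$ form a permutation of $1,\dots,n-1$. Their number is the \emph{Whitty number} $W(n)$. (The terminology is that of \cite{li}, where the first name is credited to Knuth.) We trap $\tau(N)$ between two Whitty numbers of nearly the same order, and then estimate these.

\begin{theorem}[Comparison]\label{thm:compare}
Let $N\ge3$ and $K:=\lfloor8\Lambda^2\rfloor$. Then $\tau(N)\le W(N)$, and if $N\ge4K+2$, also
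\[
  \tau(N)\ \ge\ \frac{W(N-3K-1)}{2N^{2K}} .
\]
\end{theorem}

\begin{theorem}[Size of the Whitty numbers]\label{thm:size}
For $n\ge2$,
\[
  \Bigl(\frac2\pi\Bigr)^n(n-1)!\ \le\ W(n)\ \le\ 3\Bigl(\frac2\pi\Bigr)^n(n+1)! .
\]
\end{theorem}

\begin{theorem}[Main theorem]\label{thm:main}
For every $N\ge3$,
\[
  -40\Lambda^3\ \le\ \log\tau(N)-\Bigl(N\log\frac{2N}\pi-N\Bigr)\ \le\ 3\Lambda .
\]
Consequently \eqref{eq:li} holds, and $\tau(N)=N!\,(2/\pi)^Ne^{O(\log^3N)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorems~\ref{thm:compare} and~\ref{thm:size}]
We first show that
\begin{equation}\label{eq:both}
  N^{-5K-3}\ \le\ \frac{\tau(N)}{N!\,(2/\pi)^N}\ \le\ 3(N+1).
\end{equation}
The upper bound is immediate. If $N\ge4K+2$, the lower bound follows from $(N-3K-2)!\ge N!/N^{3K+2}$, $2/\pi<1$ and $2\le N$. If $N\le4K+1$, it holds because $N!\le N^{4K+1}$ and $\tau(N)\ge1$, the star centered at $0$ being graceful.

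Now take logarithms in \eqref{eq:both} and use $0\le\log N!-(N\log N-N)\le1+\log N$. The lower error is at most $(5K+3)\log N\le(40\Lambda^2+3)(\Lambda-1)\le40\Lambda^3$. The upper error is at most $\log3+\log(N+1)+1+\log N\le3\Lambda$.
\end{proof}

\subsection{Approach}
The idea of counting rainbow maps instead of trees goes back to Whitty \cite{whitty}. Li's proof of \eqref{eq:li} builds on it in three stages. First, a swapping argument shows that a typical rainbow map has few cycles. Second, these cycles are removed without changing the vertex set, by means of an inequality on borders of words, a rank estimate derived from it, and chains of edge exchanges. Third, $W(N)$ is expressed through Motzkin paths and a difference operator as a moment of a continuous dual Hahn weight, using an integral of Wilson, and this moment is estimated by bounds for the Gamma function.

We keep the first stage, in a condensed form, and replace the other two.

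\emph{Repairing cycles.} Two kinds of edges are easy to place. A new leaf near the left end of the vertex set can be attached by an edge of almost any prescribed length. And an edge of any prescribed short length can connect some stray component to the main one, provided that the main one contains a block of vertices at the right end. So we set aside $K$ leaves and the $K$ shortest lengths. A cycle is cut open, its lost length is handed to a leaf, and a short edge restores connectivity. To make the short lengths available we stretch all arcs by $K$, which does not change the number of maps.

\emph{Counting maps.} We write $W(n)$ as a weighted sum over $\pm1$ walks. An exact evaluation is not needed: Changing each factor of the weight by at most $2$ gives a sum that is a derivative of a power of the tangent. The constant $2/\pi$ then comes from the pole at $\pi/2$.

\emph{Sources of the ideas.} The swap in Lemma~\ref{lem:swap} is Li's \cite[Section~4]{li}, as are the product formula for maps of a fixed type and the grouping of vertices by rank in Lemma~\ref{lem:walk} \cite[Sections~2.1 and~3.1]{li}. Recovering a map from a tree and a short list of edges also follows \cite{li}. New vertices that supply missing lengths are a standard device in embedding problems for graceful graphs (see \cite{okechukwu} and its references), and shifted lengths appear in the $k$-graceful labelings surveyed in \cite{gallian}. Reserving material for a final repair is the principle of the absorbing method \cite{rrs}. The recurrence for the derivatives of the tangent and its reading in terms of weighted walks are classical \cite{kb,hoffman,jv}. What we add is the completion of stretched maps and the comparison of $W(n)$ with these derivatives. No result of the papers just named is assumed.

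\emph{Outline.} Section~\ref{sec:maps} introduces stretched maps, and Section~\ref{sec:cycles} bounds their cycles. Section~\ref{sec:complete} turns them into trees and proves Theorem~\ref{thm:compare}. Section~\ref{sec:size}, which is independent of Sections~\ref{sec:cycles} and~\ref{sec:complete}, proves Theorem~\ref{thm:size}.

\emph{Notation.} $[a,b]$ is the set of integers from $a$ to $b$; $x^+=\max(x,0)$; $\one[P]$ is the indicator of the statement $P$; and $H_n=1+\frac12+\dots+\frac1n\le1+\log n$.

%======================================================================
\section{Stretched maps}\label{sec:maps}
\begin{quote}
\textbf{Definition.} Let $n\ge2$ and $K\ge0$. A \emph{$K$-stretched map} of order $n$ is a function $g:[1,n-1]\to[-K,n+K]$ for which the lengths $|g(k)-k|$ form a permutation of $K+1,\dots,K+n-1$.
\end{quote}
Rainbow maps are the case $K=0$. We regard $g$ as a directed graph with arcs $k\to g(k)$, and call $k$ the \emph{tail} of its arc. The vertices in $[1,n-1]$ are \emph{interior}. Those in $[-K,0]\cup[n,n+K]$, which no arc leaves, form the \emph{ground}. An interior vertex $k$ has \emph{rank} $\rho(k):=\min(k,n-k)$. A \emph{cycle} of $g$ always means a directed cycle; different cycles are disjoint, and there are no loops.

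\begin{lemma}\label{lem:basic}
Let $n\ge2$. Then $\tau(n)\le W(n)$, and for each $K\ge0$ there are exactly $W(n)$ $K$-stretched maps of order $n$.
\end{lemma}
\begin{proof}
A graceful tree on $[0,n]$ uses each of the lengths $1,\dots,n$, so it contains the edge $\{0,n\}$. Send every interior vertex to the next vertex on its path to this edge. The result is a rainbow map that determines the tree.

For the second claim, lengthen each arc of a rainbow map by $K$, keeping its tail and its direction. This gives a $K$-stretched map, and shortening each arc by $K$ is the inverse operation.
\end{proof}

%======================================================================
\section{Stretched maps have few cycles}\label{sec:cycles}
Fix $n\ge2$ and $K\ge0$, and choose a $K$-stretched map of order $n$ uniformly at random.

\begin{lemma}[Swapping two lengths]\label{lem:swap}
Let $v$ be an interior vertex of rank $\rho$, and let $2\le t\le\rho/2$. The probability that $v$ lies on a cycle with $t$ vertices is at most $2/\rho$.
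\end{lemma}
\begin{proof}
Suppose that $g$ has such a cycle. Let $u\to v$ be its arc into $v$, and put $d:=|u-v|$. If we lengthen this arc by any $j\in[1,\rho]$, it still ends in $[0,n]$. Hence $K<d+j\le n-1$, and $d+j$ is the length of the arc at a unique vertex $w$. Different $j$ give different $w$, so for at least $\rho-t\ge\rho/2$ values of $j$ the vertex $w$ is off the cycle. For each such $j$, exchange the lengths of the arcs at $u$ and $w$, keeping both directions. The arc at $w$ only becomes shorter, so we obtain a $K$-stretched map $g'$.

The pair $(g,j)$ can be read off from $g'$. Indeed, the first $t-1$ arcs on the walk from $v$ have not changed, and they lead to $u$. This gives $d=|u-v|$. Then $w$ is the vertex whose arc has length $d$ in $g'$, and we can undo the exchange. So $\rho/2$ times the number of maps $g$ in question is at most $W(n)$.
\end{proof}

\begin{lemma}[Number of cycles]\label{lem:cycles}
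The expected number of cycles is at most $4H_n^2$.
\end{lemma}
\begin{proof}
Let each cycle with $t$ vertices pay $1/t$ to each of them, so that the total paid is the number of cycles. A vertex of rank $\rho$ lies on at most one cycle, and receives less than $2/\rho$ if that cycle has $t>\rho/2$. By Lemma~\ref{lem:swap}, its expected income is therefore at most
\[
  \frac2\rho+\sum_{2\le t\le\rho/2}\frac1t\cdot\frac2\rho\ \le\ \frac{2H_n}\rho .
\]
At most two vertices have any given rank, so $\sum_v1/\rho(v)\le2H_n$.
\end{proof}

%======================================================================
\section{Completion: proof of Theorem~\ref{thm:compare}}\label{sec:complete}
\begin{lemma}[Completion]\label{lem:complete}
Let $K\ge1$, $n\ge K+1$ and $N=n+3K+1$. The number of $K$-stretched maps of order $n$ with at most $K$ cycles is at most $N^{2K}\tau(N)$.
\end{lemma}
\begin{proof}
From such a map $g$ we build a graceful tree on $[-2K-1,n+K]$, which is a translate of $[0,N]$. The vertices are divided as follows.
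\begin{center}
\begin{tabular}{@{}ccccc@{}}
\toprule
hub & spare & ground & interior & ground\\
\midrule
$-2K-1$ & $[-2K,-K-1]$ & $[-K,0]$ & $[1,n-1]$ & $[n,n+K]$\\
\bottomrule
\end{tabular}
\end{center}
\begin{enumerate}[label=(\arabic*),leftmargin=2.2em,itemsep=3pt]
\item \emph{Cut.} Delete exactly $K$ of the $n-1$ arcs of $g$, including at least one from each cycle. Let their lengths be $d_1,\dots,d_K$. The remaining arcs form a forest $F$ on $[-K,n+K]$. Each tree of $F$ is directed towards a unique root, and the roots are the ground vertices and the $K$ tails of the deleted arcs.

\item \emph{Add the long edges.} Join $n+K$ to every vertex of $[-K,0]$, and join the hub to every vertex of $[n,n+K]$. These edges have the lengths $n+K,\dots,n+2K$ and $n+2K+1,\dots,N$. They form a tree on the hub and the ground, so they merge the trees of $F$ with ground roots into one \emph{main tree}. There remain $K$ other trees, which consist of interior vertices.

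\item \emph{Add the short edges.} For $d=1,\dots,K$ in turn, let $v$ be the largest interior vertex outside the current main tree, and add the edge $\{v,v+d\}$. Since $v<v+d\le n+K$, the vertex $v+d$ belongs to the main tree. So each step attaches one of the $K$ other trees, and at the end we have a single tree on all vertices except the spare ones.

\item \emph{Add the leaves.} For $i=1,\dots,K$, join the spare vertex $-K-i$ to $-K-i+d_i$. The latter vertex is already in the tree: It lies in $[-K+1,n-2]$, because $K+1\le d_i\le K+n-1$.
\end{enumerate}
We now have a spanning tree $Y$. It gets the lengths $1,\dots,K$ from step (3), the lengths $K+1,\dots,K+n-1$ from $F$ and step (4), and the lengths $K+n,\dots,N$ from step (2). Thus $Y$ is graceful.

Finally, $g$ is determined by $Y$ and the list of deleted arcs. The edges of $F$ are those edges of $Y$ that have a length in $[K+1,K+n-1]$ and no spare end. The list tells us the roots of $F$, and hence the direction of every edge of $F$. Each deleted arc is an ordered pair from $[-K,n+K]$, a set of at most $N$ vertices, so there are at most $N^{2K}$ lists.
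\end{proof}

\begin{example}
Let $K=1$ and $n=8$, so that $N=12$. The arcs
\[
  1\to3,\quad3\to6,\quad4\to0,\quad6\to1,\quad5\to-1,\quad2\to9,\quad7\to-1
\]
have lengths $2,\dots,8$ and contain one cycle. Cut $6\to1$, of length $5$. The long edges are $\{0,9\}$, $\{-1,9\}$, $\{-3,8\}$ and $\{-3,9\}$, and they leave only $1$, $3$, $6$ and the spare vertex $-2$ outside the main tree. The short edge $\{6,7\}$ and the leaf edge $\{-2,3\}$ complete a graceful tree on $[-3,9]$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Lemma~\ref{lem:basic} gives $\tau(N)\le W(N)$. Let $N\ge4K+2$ and put $n:=N-3K-1\ge K+1$. By Lemma~\ref{lem:cycles}, the $K$-stretched maps of order $n$ have on average at most $4\Lambda^2<(K+1)/2$ cycles. By Markov's inequality, at least half of these $W(n)$ maps have at most $K$ cycles. Lemma~\ref{lem:complete} now gives $\frac12W(n)\le N^{2K}\tau(N)$.
\end{proof}

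%======================================================================
\section{The Whitty numbers: proof of Theorem~\ref{thm:size}}\label{sec:size}
\subsection{A sum over walks}
For $\varepsilon\in\{\pm1\}^m$ write $S_0:=0$ and $S_i:=\varepsilon_1+\dots+\varepsilon_i$.

\begin{lemma}[Walk formula]\label{lem:walk}
For $n\ge2$ and $m=n-1$,
\[
  2^m\,W(n)=\sum_{\varepsilon\in\{\pm1\}^m}\ \prod_{i=0}^{m-1}\bigl(2+S_{2\lceil i/2\rceil}\bigr)^+ .
\]
\end{lemma}
\begin{proof}
List the interior vertices as $v_1,\dots,v_m=1,\,n-1,\,2,\,n-2,\dots$, so that their ranks are nondecreasing. Encode the directions of the arcs of a rainbow map by its \emph{type} $\varepsilon$: Put $\varepsilon_j=+1$ if the arc at $v_j$ points towards the farther of $0$ and $n$, and $\varepsilon_j=-1$ otherwise. (For the midpoint, call $n$ the farther one.) Given the type, the only restriction on the length at $k=v_j$ is an upper bound $\ell_k$, equal to $n-\rho(k)$ if $\varepsilon_j=+1$ and to $\rho(k)$ if $\varepsilon_j=-1$.

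Fix the type and hand out the lengths in decreasing order. The length $d$ must go to an unserved vertex with $\ell_k\ge d$. All $m-d$ vertices served so far satisfy this inequality, so the number of choices is
\[
  h_d:=\#\{k:\ell_k\ge d\}-(m-d),
\]
whatever the earlier choices were. Hence there are $\prod_{d=1}^mh_d^+$ maps of this type.

For $k=v_j$, checking the three ranges of $d$ separated by $\rho(k)$ and $n-\rho(k)$ gives
\[
  2\cdot\one[\ell_k\ge d]=\one[k\ge d]+\one[n-k\ge d]+\varepsilon_j\,\one[\rho(k)<d\le n-\rho(k)] .
\]
The last condition says that $\rho(k)\le r:=\min(d-1,n-d)$. As $2r\le m$, it holds exactly for $j\le2r$. Summing over $k$ we find
\[
  2h_d=2(n-d)+S_{2r}-2(m-d)=2+S_{2r}.
\]
As $d$ runs through $v_1,\dots,v_m$, the number $r$ runs through $0,1,1,2,2,\dots$; that is, $r=\lceil i/2\rceil$ for $d=v_{i+1}$. Multiply over $d$ and sum over $\varepsilon$.
\end{proof}

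\subsection{Derivatives of the tangent}
For integers $a,m\ge0$ let
\[
  A_m(a):=\sum_{\varepsilon\in\{\pm1\}^m}\ \prod_{i=0}^{m-1}(a+S_i)^+ .
\]
Then $A_0(a)=1$ and $A_{m+1}(0)=0$, and splitting the sum according to $\varepsilon_1$ gives
\begin{equation}\label{eq:rec}
  A_{m+1}(a)=a\bigl(A_m(a+1)+A_m(a-1)\bigr)\qquad(a\ge1).
\end{equation}

\begin{fact}[Euler; see the chapter on the cotangent in \cite{book}]\label{fact:tan}
Away from the poles, and with locally uniform convergence in the complex plane,
\[
  \tan x=\cot\Bigl(\frac\pi2-x\Bigr)=\sum_{j\ge0}\Bigl(\frac1{(j+\frac12)\pi-x}-\frac1{(j+\frac12)\pi+x}\Bigr).
\]
\end{fact}

\begin{lemma}\label{lem:tan}
For $m\ge1$ we have $A_m(1)=s_m\,m!\,(4/\pi)^{m+1}$ with $\frac34\le s_m\le\frac54$.
\end{lemma}
\begin{proof}
The derivative of $\tan^ax$ is $a(\tan^{a+1}x+\tan^{a-1}x)$, and $\tan\frac\pi4=1$. So the $m$th derivative of $\tan^ax$ at $\frac\pi4$ obeys the recurrence \eqref{eq:rec} with the same boundary values, and it equals $A_m(a)$. Take $a=1$ and differentiate Fact~\ref{fact:tan} term by term:
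\[
  A_m(1)=m!\,\Bigl(\frac4\pi\Bigr)^{m+1}\sum_{j\ge0}\Bigl(\frac1{(4j+1)^{m+1}}+\frac{(-1)^{m+1}}{(4j+3)^{m+1}}\Bigr).
\]
The sum differs from $1$ by at most $3^{-2}+5^{-2}+7^{-2}+\dots=\frac{\pi^2}8-1<\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $m=n-1$. Since $|S_{2\lceil i/2\rceil}-S_i|\le1$, the $i$th factor in Lemma~\ref{lem:walk} lies between $(1+S_i)^+$ and $(3+S_i)^+$. Moreover \eqref{eq:rec} gives $A_{m+2}(1)\ge A_{m+1}(2)\ge2A_m(3)$. Therefore
\begin{equation}\label{eq:sandwich}
  A_m(1)\ \le\ 2^m\,W(n)\ \le\ A_m(3)\ \le\ \tfrac12A_{m+2}(1).
\end{equation}
By Lemma~\ref{lem:tan},
\[
  \frac32\Bigl(\frac2\pi\Bigr)^n(n-1)!\ \le\ W(n)\ \le\ \frac{20}{\pi^2}\Bigl(\frac2\pi\Bigr)^n(n+1)! ,
\]
and $20/\pi^2<3$.
\end{proof}

%======================================================================
\section{Concluding remarks}
Since $\tan(\frac\pi4+x)=\sec2x+\tan2x$, we have $A_m(1)=2^mE_m$, where the Euler zigzag number $E_m$ counts alternating permutations. Thus \eqref{eq:sandwich} says that
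\[
  E_{n-1}\le W(n)\le2E_{n+1};
\]
for $n=6$ this reads $16\le168\le544$. The comparison explains why graceful trees and alternating permutations share the constant $2/\pi$. It does not yield the exact formulas or the finer asymptotics for $W(n)$ obtained in \cite{li}, which the main theorem does not need.

We end with two questions.
(1) Can the error be reduced to the $O(\log N)$ suggested in \cite{knuth}? Our lower bound loses $O(K\log N)$, where $K=O(\log^2N)$ bounds the number of cycles. A bound of $O(\log N)$ in Lemma~\ref{lem:cycles} would give the error $O(\log^2N)$; going further would need a cheaper completion.
(2) Is there a natural injection from alternating permutations of length $n-1$ to rainbow maps of order $n$?

\end{document}
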